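\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\QQ}{\mathcal{Q}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hx}{\hat{x}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Loss of axial symmetry in the Q-tensor model of a nematic droplet}
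\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the Landau-de Gennes energy in a ball with radial anchoring, with or without the constraint $|Q|=1$. In the accepted picture they are axially symmetric, and the defect is a point or a circular ring. We prove that this picture fails beyond the one-constant approximation. For all bulk constants and every radius, if the twist constant is small enough, then no minimizer has an axis of symmetry, and all axially symmetric fields miss the minimum by a fixed amount. We compute the limit of the minimal energy as the twist constant vanishes, and show that the leading eigenvector has no limit that is regular away from points and curves. A related construction answers an open question in the Oseen-Frank model: the radial hedgehog can be linearly stable without being a minimizer.
\end{abstract}

\maketitle

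\section{Introduction}\label{sec:intro}

\subsection{Mathematical formulation and main results}

A nematic liquid crystal is a fluid of elongated molecules with a locally preferred direction. If a spherical droplet forces the molecules to be perpendicular to its surface, this direction cannot be continuous inside, and a defect must form. Finding the defect of least energy is the model problem of the subject.

The Oseen-Frank theory describes the preferred direction by a unit vector field $n$. Up to a term fixed by the boundary data, its energy in the unit ball $B\subset\R^3$ is
\begin{equation}\label{OF}
\cE_{OF}(n):=\int_B\left(k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2\right)dx,
\end{equation}
where $k_1,k_2,k_3>0$ are the splay, twist and bend constants. Under radial anchoring, the \emph{radial hedgehog} $\hx:=x/|x|$ is always a critical point.

The Landau-de Gennes theory resolves the defect core by using an order parameter in
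\[
\QQ:=\{Q\in\R^{3\times3}:\ Q=Q^T,\ \tr Q=0\}.
\]
The preferred direction is now the leading eigenvector of $Q$, and defects are read off from discontinuities of the eigenframe \cite{gw}. In a ball of radius $R$ the energy is
\begin{equation}\label{LdG}
\int_{B_R}\Big(\frac{L_1}{2}|\nabla Q|^2+\frac{L_2}{2}|\dv Q|^2-\frac{a^2}{2}|Q|^2-\frac{b^2}{3}\tr Q^3+\frac{c^2}{4}|Q|^4\Big)dx,
\end{equation}
with $a\ge0$ and $b,c>0$. The third quadratic invariant $\partial_kQ_{ij}\partial_jQ_{ik}$ differs from $|\dv Q|^2$ by a null Lagrangian and has been absorbed into $L_2$. The corresponding Frank constants satisfy
\[
k_1=k_3,\qquad \frac{k_2}{k_1}=\frac{2L_1}{2L_1+L_2}.
\]
The case $L_2=0$ is the one-constant approximation. In common materials twist is the cheapest deformation, which means $L_2>0$. In chromonic nematics $k_2$ is about an order of magnitude below $k_1$ and $k_3$ \cite{zhou}.

We normalize as in \cite{dmp1,gw}. Let $s_+=(b^2+\sqrt{b^4+24a^2c^2})/(4c^2)$, divide $Q$ by $\sqrt{2/3}\,s_+$, and rescale $B_R$ to $B$. Up to an additive constant and a positive factor, \eqref{LdG} becomes
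\begin{equation}\label{ene}
\cE(Q):=\int_B\Big(\frac{L_1}{2}|\nabla Q|^2+\frac{L_2}{2}|\dv Q|^2+\lambda W(Q)+\frac\mu4(1-|Q|^2)^2\Big)dx,
\end{equation}
where
\[
\lambda=\sqrt{\tfrac23}\,b^2s_+R^2,\qquad \mu=a^2R^2,\qquad W(Q)=\frac{|Q|^4}{4\sqrt6}-\frac13\tr Q^3+\frac1{12\sqrt6}.
\]
The potential $W$ is nonnegative, and its zero set is
\[
\cN:=\Big\{\sqrt{\tfrac32}\big(n\otimes n-\tfrac13\Id\big):\ n\in\mathbb S^2\Big\}.
\]
We allow $\mu=\infty$, which stands for the Lyuksyutov constraint $|Q|=1$. Radial anchoring corresponds to the class
\[
\cA:=\{Q\in H^1(B,\QQ):\ Q=H\text{ on }\partial B\},\qquad H(x):=\sqrt{\tfrac32}\big(\hx\otimes\hx-\tfrac13\Id\big).
\]
Throughout, $L_1,L_2,\lambda>0$ and $\mu\in[0,\infty]$. Minimizers in $\cA$ exist by the direct method.

A field $Q$ is \emph{axially symmetric} if there is an axis through the origin such that $Q(Gx)=GQ(x)G^T$ for all rotations $G$ about it. No reflection symmetry is required. The melting hedgehog, the ring disclination and the split core are all axially symmetric, and so are their twisted variants. Our main result rules them all out as ground states when twist is cheap. It follows from Propositions \ref{prop:rigid} and \ref{prop:flex}.

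\begin{theorem}\label{thm:main}
There is a universal constant $\gamma>0$ with the following properties.
\begin{enumerate}
\item Every axially symmetric $Q\in\cA$ satisfies
\[
\cE(Q)\ge\frac{20\pi}{3}L_2+\gamma\min\{L_2,\lambda\}.
\]
\item For fixed $L_2$ and $\lambda$, and uniformly in $\mu\in[0,\infty]$,
\[
\lim_{L_1\to0}\ \min_{\cA}\cE=\frac{20\pi}{3}L_2.
\]
\item For every $\Lambda\ge1$ there is $\delta=\delta(\Lambda)>0$ such that, if
\begin{equation}\label{regime}
L_1\le\delta\lambda,\qquad\lambda\le\Lambda L_2,\qquad\min\{L_2,\mu\}\le\Lambda\lambda,
\end{equation}
then every minimizer of $\cE$ in $\cA$ is at $L^2$-distance at least $\gamma$ from every axially symmetric field. In particular, its symmetry group is a finite subgroup of $O(3)$.
\end{enumerate}
\end{theorem}

For any given $L_2$ and $\lambda$, condition \eqref{regime} holds for all small $L_1$ and all $\mu\in[0,\infty]$, with $\Lambda=\max\{\lambda/L_2,L_2/\lambda\}$. In the original variables, (3) also gives the following. For any $a,b,c$ and any $C_1$ there is $C_0$ such that no minimizer of \eqref{LdG} is axially symmetric when
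\[
C_0\sqrt{L_1}\le R\le C_1\sqrt{L_2}.
\]
The lower threshold is sharp up to the constant. Indeed, for small $R/\sqrt{L_1}$ the energy is strictly convex, so its minimizer is $O(3)$-equivariant.

The minimizers in (2) approach $\cN$ in $L^2$. One might expect them to converge to a director field with point, line or wall defects. The next result, a consequence of Proposition \ref{prop:BV}, excludes this.

\begin{theorem}\label{thm:BV}
Fix $L_2$ and $\lambda$. Let $Q_j$ minimize $\cE$ in $\cA$ with parameters $L_{1,j}\to0$ and $\mu_j\in[0,\infty]$, and let $\Sigma\subset B$ be relatively closed with $\cH^2(\Sigma)=0$. Then no weak $L^2$ limit point of $(Q_j)$ belongs to $BV_{loc}(B\setminus\Sigma,\cN)$, and $(Q_j)$ is unbounded in $W^{1,1}_{loc}(B\setminus\Sigma)$.
\end{theorem}

These effects come from thin twisted layers, which cost little when $k_2$ is small. Such layers also settle a question about \eqref{OF}. The radial hedgehog is linearly stable exactly when $k_1\le k_2+k_3/8$ \cite{helein,ct,ko}. Whether it is a minimizer throughout this range has remained open, see \cite{bl}. The answer is no.

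\begin{theorem}\label{thm:OF}
For all $k_1,k_3>0$ there is $k_*>0$ such that, if $k_2<k_*$, then $\hx$ does not minimize $\cE_{OF}$ under its own boundary condition. A competitor of lower energy can be chosen smooth in $\overline B\setminus\{0\}$ and equal to $\hx$ near $0$ and near $\partial B$. In particular, for $k_3\ge8k_1$ and $k_2<k_*$ the hedgehog is linearly stable but not minimizing.
\end{theorem}

The constants $\gamma$, $\delta$ and $k_*$ are not explicit, so we make no claim about any particular material. We do not identify the shape of the defect set for fixed $L_1$. Theorem \ref{thm:main} also does not decide axial symmetry when $L_2=0$, or when $R\to\infty$ with the elastic constants fixed.

\subsection{Related results}

That the hedgehog opens into a half-degree ring was predicted by Penzenstadler and Trebin \cite{pt} and supported numerically in \cite{mg,hqz}. The stability of the melting hedgehog was analyzed in \cite{insz}. Ring and split-core solutions were constructed within axially symmetric classes by Yu \cite{yu}, Tai and Yu \cite{ty}, and Dipasquale, Millot and Pisante \cite{dmp2,dmp3}. All of these rigorous results assume $L_2=0$.

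Less is known without a symmetry assumption. For $L_2=0$ and $\mu=\infty$, minimizers are analytic and have biaxial surfaces of nontrivial topology \cite{dmp1}. Geng and Wang \cite{gw} studied the rectifiability and the blow-up profiles of their eigenframe defects, with the aim of extending the description of the ring beyond the symmetric class; see also \cite{aubertin}. This leads to the question, which is our starting point, of whether the symmetric class contains the ground state at all.

The closest result is due to Di Fratta, Slastikov and Zarnescu \cite{dsz}. By a computer-assisted argument they prove that all minimizers in $\cA$ are axially symmetric when $L_2=\lambda=0$ and $\mu=\infty$, and they ask for an extension to the energy with a bulk potential. Theorem \ref{thm:main} shows that no such extension holds for general elastic constants. Symmetry breaking was previously known for specially designed domains or boundary data \cite{dmp2,dmp3}. Planar models with strongly unequal constants are studied in \cite{gsv}. Theorem \ref{thm:BV} contrasts with the one-constant vanishing elasticity limit, in which the singular set consists of points and lines \cite{mz,canevari}.

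In the Oseen-Frank model, $\hx$ is minimizing for equal constants \cite{bcl}, and more generally for $k_1\le k_2$ \cite{ou}. See \cite{ag} for a numerical study. Bousquet and Lamy \cite{bl} recently proved minimality for $k_1\le k_2+\delta_0\min\{k_2,k_3\}$, with a universal $\delta_0>0$. By Theorem \ref{thm:OF}, $\min\{k_2,k_3\}$ cannot be replaced there by $k_3$, however small $\delta_0$ is.

The proof of Theorem \ref{thm:main} rests on a difference between two and three space variables. In three variables, divergence-free oscillations push any interior point of the convex hull of $\cN$ towards $\cN$. We use the perturbation argument of De Lellis and Sz\'ekelyhidi \cite{ds}, followed by Kuiper's corrugations \cite{kuiper,cds} to reach $|Q|=1$ exactly. Axially symmetric fields depend on two variables, and the div-curl lemma \cite{murat,tartar} imposes an extra constraint on their weak limits. A similar difference between dimensions was found by Choffrut and Sz\'ekelyhidi \cite{cs} for the stationary Euler equations. Our main step is to write the constraint as a degenerate Monge-Amp\`ere equation whose boundary conditions contradict the Hopf lemma.

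Section \ref{sec:prelim} splits off the leading part of the energy. Section \ref{sec:rigid} gives the lower bound for axially symmetric fields. Section \ref{sec:flex} constructs the competitors and proves Theorem \ref{thm:main}. Theorems \ref{thm:BV} and \ref{thm:OF} are proved in Sections \ref{sec:BV} and \ref{sec:OF}.

\section{Preliminaries}\label{sec:prelim}

We write $r=|x|$ and $\|\cdot\|_p$ for the norm of $L^p(B)$. Unless stated otherwise, $C$ denotes a universal constant. To $Q\in\QQ$ we associate the matrix of trace one
\[
M(Q):=\sqrt{\tfrac23}\,Q+\tfrac13\Id .
\]
Then $Q\in\cN$ if and only if $M(Q)=n\otimes n$ for a unit vector $n$. The set $\cK:=\{Q\in\QQ: M(Q)\ge0\}$ is compact and convex, and it contains $\cN$. Its interior is $\{M(Q)>0\}$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $\dist(Q,\cN)^2\le CW(Q)$ for all $Q\in\QQ$, and $W(Q)\le C\dist(Q,\cN)^2$ if $|Q|\le1$.
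\item If $Q\in\cK$ and $M(Q)$ has eigenvalues $m_1\ge m_2\ge m_3$, then
\[
\tfrac12\dist(Q,\cN)\le1-|Q|^2\le9m_1m_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $Q$ are $\sqrt{2/3}\,|Q|\cos(\theta+2\pi k/3)$, $k=0,1,2$, for some $\theta\in[0,\pi/3]$. In these terms,
\begin{align*}
\dist(Q,\cN)^2&=(|Q|-1)^2+2|Q|(1-\cos\theta),\\
12\sqrt6\,W(Q)&=(|Q|-1)^2(3|Q|^2+2|Q|+1)+4|Q|^3(1-\cos\theta)(1+2\cos\theta)^2 .
\end{align*}
Treating $|Q|\le\frac12$ and $|Q|\ge\frac12$ separately gives (1).

For (2), we have $1-|Q|^2=\frac32(1-\sum m_i^2)=3\sum_{i<j}m_im_j$. This is at most $9m_1m_2$ and at least $\frac32(1-m_1)$. Comparing $M(Q)$ with the projection onto its leading eigenvector gives $\dist(Q,\cN)\le\sqrt3\,(1-m_1)$.
\end{proof}

Our reference field is
\begin{equation}\label{Qstar}
Q_*:=r^2H\in\cA,\qquad M_*:=M(Q_*)=x\otimes x+\frac{1-r^2}{3}\Id,\qquad \dv M_*=\frac{10}{3}x .
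\end{equation}
Note that $M_*>0$ in $B$. For $Q\in\cA$ we define the deficit
\[
\cD(Q):=\int_B\left(|\dv(Q-Q_*)|^2+\dist(Q,\cN)^2\right)dx .
\]

\begin{lemma}\label{lem:split}
Every $Q\in\cA$ satisfies
\begin{equation}\label{split}
\int_B|\dv Q|^2\,dx=\frac{40\pi}{3}+\int_B|\dv(Q-Q_*)|^2\,dx .
\end{equation}
Consequently,
\begin{equation}\label{lower}
\cE(Q)\ge\frac{20\pi}{3}L_2+\frac1C\min\{L_2,\lambda\}\,\cD(Q).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q-Q_*\in H^1_0$, we have $\int_Bx\cdot\dv(Q-Q_*)=-\int_B\tr(Q-Q_*)=0$. Also $\int_B|\dv Q_*|^2=\frac32\cdot\frac{100}{9}\cdot\frac{4\pi}{5}=\frac{40\pi}{3}$. This proves \eqref{split}, and \eqref{lower} follows from Lemma \ref{lem:alg}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $Q_j\in\cA$ and $\cD(Q_j)\to0$. Then $M(Q_j)$ is bounded in $L^2$. If $M$ is a weak limit point, then $P:=M-M_*$, extended by zero outside $B$, satisfies
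\begin{equation}\label{P}
P\in L^\infty(\R^3,\QQ),\qquad\dv P=0\ \text{ in }\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Each $Q_j$ is an $\cN$-valued field plus an error that tends to zero in $L^2$. Hence the sequence is bounded and its weak limits take values in $\cK$. The extension of $Q_j-Q_*$ by zero lies in $H^1(\R^3)$, and its divergence tends to zero in $L^2(\R^3)$.
\end{proof}

\section{Rigidity of axially symmetric fields}\label{sec:rigid}

We use cylindrical coordinates $(\rho,\varphi,z)$ about the $x_3$-axis and set
\[
y=(\rho,z),\qquad y^\perp=(-z,\rho),\qquad \R^2_+=\{\rho>0\},\qquad D=\R^2_+\cap\{|y|<1\}.
\]
Let $M$ be a field of symmetric matrices that is axially symmetric about this axis. Its components in the frame $(e_\rho,e_\varphi,e_z)$ depend only on $y$, and
\begin{equation}\label{cyl}
\begin{split}
(\dv M)_\rho&=\partial_\rho M_{\rho\rho}+\partial_zM_{\rho z}+\rho^{-1}(M_{\rho\rho}-M_{\varphi\varphi}),\\
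(\dv M)_z&=\partial_\rho M_{\rho z}+\partial_zM_{zz}+\rho^{-1}M_{\rho z}.
\end{split}
\end{equation}
We write
\[
M':=\begin{pmatrix}M_{zz}&-M_{\rho z}\\-M_{\rho z}&M_{\rho\rho}\end{pmatrix},\qquad
\cL u:=\nabla_y^2u-\frac{\partial_\rho u}{\rho}\,\Id_2 .
\]

The first lemma provides a scalar potential. Potentials for axially symmetric fields with zero trace and divergence are familiar in general relativity, see \cite{com}.

\begin{lemma}\label{lem:potential}
Let $P$ be axially symmetric, vanish outside $B$, and satisfy \eqref{P}. Then there is $u\in C^{1,1}(\overline{\R^2_+})$ such that $u=0$ on $\overline{\R^2_+}\setminus D$ and $\cL u=\rho^2P'$ almost everywhere.
\end{lemma}

\begin{proof}
Since $P_{\varphi\varphi}=-P_{\rho\rho}-P_{zz}$, the formulas \eqref{cyl} give
\[
\partial_\rho(\rho^2P_{\rho\rho})+\partial_z(\rho^2P_{\rho z})+\rho P_{zz}=0,\qquad
\partial_\rho(\rho P_{\rho z})+\partial_z(\rho P_{zz})=0
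\]
in the sense of distributions on $\R^2_+$. We define Lipschitz functions $v,w,u$, in this order, by
\[
\nabla_yv=(\rho P_{zz},-\rho P_{\rho z}),\qquad
\nabla_yw=(-\rho^2P_{\rho z},\ \rho^2P_{\rho\rho}+v),\qquad
\nabla_yu=(\rho v,w).
\]
The two equations say that the first two right-hand sides are curl-free. The third is curl-free because $\rho\,\partial_zv=\partial_\rho w$. At each step the gradient vanishes on the connected set $\R^2_+\setminus\overline D$, and we normalize the function to be zero there.

Integrating in $z$ from $z=-1$ shows successively that $v$, $w$ and $u$ are $O(\rho)$. So $u$ also vanishes on the axis. Finally, the entries of $\cL u$ are $\rho\,\partial_\rho v=\rho^2P_{zz}$, $\partial_\rho w=-\rho^2P_{\rho z}$ and $\partial_zw-v=\rho^2P_{\rho\rho}$.
\end{proof}

By \eqref{Qstar}, the matrix
\[
A:=\rho^2M_*'=\rho^2\Big(y^\perp\otimes y^\perp+\frac{1-|y|^2}{3}\Id_2\Big)
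\]
is positive definite in $D$.

\begin{lemma}\label{lem:MA}
There is no $u\in C^{1,1}(\overline{\R^2_+})$ such that $u=0$ on $\overline{\R^2_+}\setminus D$ and
\begin{equation}\label{MA}
\det(A+\cL u)=0\quad\text{a.e. in }D .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u$ is such a function.

\emph{Step 1. If $\psi$ is smooth and $A+\cL\psi>0$ at $y_0\in D$, then $u-\psi$ has no local minimum at $y_0$.}
This is the Alexandrov-Bony argument \cite{bony}. Assume the contrary, and choose $\sigma>0$ with $A+\cL\psi>2\sigma\,\Id_2$ at $y_0$. The function $\phi=u-\psi+\sigma|y-y_0|^2$ has a strict local minimum at $y_0$.

In any small disc about $y_0$, consider the points at which $\phi$ has a supporting plane from below. Their image under $\nabla\phi$ contains a neighborhood of $0$. Since $\nabla\phi$ is Lipschitz, these points form a set of positive measure. We can therefore find $y_k\to y_0$ at which $\nabla u$ is differentiable, \eqref{MA} holds, and $\nabla^2\phi\ge0$. As $\nabla(u-\psi)(y_k)\to0$, at these points
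\[
A+\cL u\ge A+\cL\psi-(2\sigma+o(1))\,\Id_2>0
\]
for large $k$. This contradicts \eqref{MA}.

\emph{Step 2.} Taking $\psi=0$, we see that $u$ has no local minimum in $D$. Since $u=0$ on $\partial D$, it follows that $u>0$ in $D$.

\emph{Step 3.} Let $q=1-|y|^2$, $\omega=D\cap\{q<\frac14\}$, and
\[
\psi=\varepsilon(q+q^2-z^2),\qquad0<\varepsilon\le\tfrac18 .
\]
Since $\cL q=0$, we have $\cL\psi=\varepsilon(8\,y\otimes y-2\,e_z\otimes e_z)$. In $\omega$ we have $|y|^2>\frac34$, so the identity $e_z=|y|^{-2}(zy+\rho y^\perp)$ gives
\[
2\,e_z\otimes e_z\le\frac{4}{|y|^4}\left(z^2\,y\otimes y+\rho^2\,y^\perp\otimes y^\perp\right)\le8\,y\otimes y+8\rho^2\,y^\perp\otimes y^\perp .
\]
Hence $A+\cL\psi\ge\frac13\rho^2q\,\Id_2>0$ in $\omega$.

We compare $\psi$ with $u$ on $\partial\omega$. On the unit circle, $\psi\le0=u$. The same holds on the axis, where $z^2\ge\frac34$ and $q+q^2\le\frac5{16}$. On the arc $\{q=\frac14\}$, the set where $\psi\ge0$ is $\{z^2\le\frac5{16}\}$, which is a compact subset of $D$. By Step 2, $\psi\le u$ on all of $\partial\omega$ if $\varepsilon$ is small.

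Step 1 now gives $\psi\le u$ in $\omega$. Thus $u(\rho,0)\ge\varepsilon(1-\rho^2)$ for $\rho<1$ close to $1$. This is impossible, because $u$ is $C^1$ and vanishes for $\rho\ge1$.
\end{proof}

\begin{prop}\label{prop:rigid}
There is a universal constant $\gamma_0>0$ such that $\cD(Q)\ge\gamma_0$ for every axially symmetric $Q\in\cA$.
\end{prop}

\begin{proof}
Otherwise there are axially symmetric $Q_j\in\cA$ with $\cD(Q_j)\to0$. Since $\cA$ and $\cD$ are invariant under rotations, we may assume that every axis is the $x_3$-axis. Along a subsequence, $M^j:=M(Q_j)$ converges weakly in $L^2$ to an axially symmetric field $M=M_*+P$, with $P$ as in Lemma \ref{lem:limit}.

We recall the div-curl lemma \cite{murat,tartar}. If $U_j\rightharpoonup U$ and $V_j\rightharpoonup V$ in $L^2_{loc}$, and $\dv U_j$ and $\curl V_j$ are bounded in $L^2_{loc}$, then $U_j\cdot V_j\to U\cdot V$ in distributions. By \eqref{cyl}, it applies in $D$ to the planar fields
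\[
U_j=(M^j_{\rho\rho},M^j_{\rho z}),\qquad V_j=(M^j_{zz},-M^j_{\rho z}).
\]
Therefore $\det (M^j)'\to\det M'$ in distributions.

All $2\times2$ minors of $n\otimes n$ vanish, so
\[
|\det (M^j)'|\le C\left(\dist(Q_j,\cN)+\dist(Q_j,\cN)^2\right)\to0\quad\text{in }L^1_{loc}(D).
\]
Hence $\det M'=0$ almost everywhere. The potential $u$ of Lemma \ref{lem:potential} satisfies $A+\cL u=\rho^2M'$, which contradicts Lemma \ref{lem:MA}.
\end{proof}

\section{Competitors without symmetry}\label{sec:flex}

We now show that $\inf_{\cA}\cD=0$, even under the constraint $|Q|=1$. For a unit vector $\xi$, let $\pi_\xi$ be the orthogonal projection of $\QQ$ onto the plane
\[
\mathcal V_\xi:=\{P\in\QQ:\ P\xi=0\}.
\]
Any $\mathcal V_\xi$-valued function of $\xi\cdot x$ is divergence-free. A director twisting about the axis $\xi$ gives an oscillation of this kind.

Let $\mathcal X$ be the set of fields $Q=Q_*+P$ such that $P\in C_c^\infty(B,\QQ)$, $\dv P=0$, and $M(Q)>0$ in $B$. It contains $Q_*$.

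\begin{lemma}\label{lem:X}
We have $\displaystyle\inf_{Q\in\mathcal X}\int_B(1-|Q|^2)\,dx=0$.
\end{lemma}

\begin{proof}
We first localize plane waves. The matrix of differential operators $S=\Delta\,\Id-\nabla\otimes\nabla$ is symmetric and satisfies $S\nabla=0$, $S^2=\Delta S$ and $\tr S=2\Delta$. Given a constant $P_0\in\mathcal V_\xi$ and $\zeta\in C_c^\infty(B)$, the field
\[
P_N:=\Big(SP_0S-\tfrac12\tr(SP_0)\,S\Big)\big[N^{-4}\zeta(x)\sin(N\xi\cdot x)\big]
\]
is therefore symmetric, traceless and divergence-free, and it is supported in $\supp\zeta$. Its leading term is obtained by replacing $S$ with $\Id-\xi\otimes\xi$, so
\begin{equation}\label{wave}
P_N=\zeta(x)\sin(N\xi\cdot x)P_0+O(N^{-1})\quad\text{uniformly as }N\to\infty .
\end{equation}

Let $Q\in\mathcal X$ and $x_0\in B$. Let $n_1,n_2,n_3$ be orthonormal eigenvectors of $M(Q(x_0))$, with eigenvalues $m_1\ge m_2\ge m_3>0$. Take $\xi=n_3$ and
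\[
P_0=\sqrt{\tfrac38m_1m_2}\,(n_1\otimes n_2+n_2\otimes n_1)\in\mathcal V_\xi .
\]
For $|t|\le1$, the only off-diagonal entry of $M(Q(x_0)+tP_0)$ in this basis is $\frac t2\sqrt{m_1m_2}$, so this matrix is positive definite. By Lemma \ref{lem:alg}, $|P_0|^2=\frac34m_1m_2\ge\frac1{12}(1-|Q(x_0)|^2)$. By continuity, on every small closed ball about $x_0$ we have
\[
M(Q+tP_0)>0\ \text{ for }|t|\le1,\qquad|P_0|^2\ge\tfrac1{24}(1-|Q|^2).
\]

By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $\int_B(1-|Q|^2)$. In each of them choose a cut-off $0\le\zeta\le1$ such that $\zeta^2$ has mean at least $\frac12$, and add the corresponding $P_N$ to $Q$. By \eqref{wave}, the resulting field $Q_N$ lies in $\mathcal X$ for large $N$, and
\[
\lim_{N\to\infty}\int_B(|Q_N|^2-|Q|^2)\,dx=\sum_{\text{balls}}\frac{|P_0|^2}{2}\int\zeta^2\,dx\ge\frac1{192}\int_B(1-|Q|^2)\,dx .
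\]
The infimum $I$ in the statement thus satisfies $0\le I\le\frac{191}{192}I$.
\end{proof}

Normalizing these fields would destroy the control on their divergence. We reach unit norm by further oscillations instead.

\begin{lemma}\label{lem:corr}
There are universal constants $s_0,C_*>0$ with the following property. Let $Q\in C^\infty(\overline B,\QQ)$, $g\in C_c^\infty(B)$ and $\xi\in\mathbb S^2$. Assume that $\pi_\xi Q\neq0$ and $|g|\le s_0|\pi_\xi Q|$ on $\supp g$. Then there are $Q_N\in C^\infty(\overline B,\QQ)$, equal to $Q$ outside $\supp g$, such that $|Q_N|^2=|Q|^2+g^2$ and, as $N\to\infty$,
\[
Q_N\rightharpoonup Q\text{ in }L^2,\qquad\|\dv(Q_N-Q)\|_\infty\to0,\qquad\limsup\|Q_N-Q\|_\infty\le C_*\|g\|_\infty .
\]
\end{lemma}

\begin{proof}
The mean of $e^{i\alpha\sin\tau}$ over a period is $J_0(\alpha)=1-\alpha^2/4+\cdots$. Near $\alpha=0$, the function $J_0^{-2}-1$ is the square of an odd analytic function with nonzero derivative. Let $\alpha(s)$ be the inverse of the latter, defined near an interval $[-s_0,s_0]$, and put
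\[
\Gamma(s,\tau)=\sqrt{1+s^2}\,e^{i\alpha(s)\sin\tau}.
\]
Then $\Gamma$ has mean $1$ in $\tau$, $|\Gamma|^2=1+s^2$, and $|\Gamma-1|\le C_*|s|$.

Identify $\mathcal V_\xi$ isometrically with $\mathbb C$ and write $w=\pi_\xi Q$. We work in a neighborhood of $\supp g$ in which $w\ne0$. Set
\[
Q^0(x,\tau)=Q+w\,\big(\Gamma(g/|w|,\tau)-1\big).
\]
This field has mean $Q$ in $\tau$, and it satisfies $|Q^0|^2=|Q|^2+g^2$, $(\partial_\tau Q^0)\xi=0$ and $\pi_\xi Q^0\ne0$. In particular,
\[
v(x,\tau)=\int_0^\tau\dv_x\big(Q-Q^0(\cdot,\tau')\big)\,d\tau'
\]
is periodic in $\tau$. The matrix $T=v\otimes\xi+\xi\otimes v-\frac12(v\cdot\xi)(\Id+\xi\otimes\xi)$ lies in $\QQ$ and satisfies $T\xi=v$. Define
\[
Q^1=T-\frac{T:Q^0}{|\pi_\xi Q^0|^2}\,\pi_\xi Q^0,\qquad\text{so that}\qquad Q^1\xi=v,\quad Q^1:Q^0=0 .
\]

Let $\widetilde Q_N(x)=(Q^0+N^{-1}Q^1)(x,N\xi\cdot x)$. Then
\[
\dv\widetilde Q_N=\dv_xQ^0+\partial_\tau v+O(N^{-1})=\dv Q+O(N^{-1}).
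\]
Finally, let $Q_N=\theta_N\widetilde Q_N$, where $\theta_N=(1+N^{-2}|Q^1|^2/|Q^0|^2)^{-1/2}$ is evaluated at $(x,N\xi\cdot x)$. Then $|Q_N|=|Q^0|$, $\theta_N=1+O(N^{-2})$ and $\nabla\theta_N=O(N^{-1})$. Outside $\supp g$ we have $Q^0=Q$ and $Q^1=0$, so $Q_N$ extends smoothly by $Q$. All the assertions follow.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $Q\in C^\infty(\overline B,\QQ)$ be nowhere zero, with $1-|Q|^2=g^2$ for some $g\in C_c^\infty(B)$. For every $\eta>0$ there is a smooth $Q'$, equal to $Q$ near $\partial B$, such that
\[
|Q'|=1,\qquad\|\dv(Q'-Q)\|_\infty\le\eta,\qquad\|Q'-Q\|_2^2\le\|g\|_2^2+\eta .
\]
\end{lemma}

\begin{proof}
Let $\pi_i=\pi_{e_i}$. For $P\in\QQ$ and $\{i,j,k\}=\{1,2,3\}$ we have $|\pi_iP|^2=\frac12(P_{jj}-P_{kk})^2+2P_{jk}^2$, whence $\sum_i|\pi_iP|^2\ge|P|^2$. The three open sets $\{|\pi_iP|>|P|/2\}$ therefore cover $\QQ\setminus\{0\}$. Choose smooth functions $\chi_i$ on $\QQ\setminus\{0\}$, supported in these sets, with $\sum\chi_i^2=1$.

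Let $m=\min|Q|$ and fix an integer $K$ with $K^{-1/2}\le\min\{s_0m/4,\ m/(16C_*)\}$. Starting from $Q^{(0)}=Q$, we construct fields $Q^{(l)}$, $l\le K$, with
\[
|Q^{(l)}|^2=|Q|^2+lg^2/K .
\]
To pass from $l$ to $l+1$, apply Lemma \ref{lem:corr} for $i=1,2,3$ in turn, with $\xi=e_i$ and amplitude $g_i=K^{-1/2}\chi_i(Q^{(l)})g$. For large $N$, each application changes the field by at most $m/8$. Before the $i$-th application, the $\pi_i$-component of the current field therefore has norm at least $m/2-m/4$ on $\supp g_i$. Since $|g_i|\le s_0m/4$, the lemma does apply.

Let $Q'=Q^{(K)}$. Choosing the $3K$ frequencies large enough, one after another, we ensure that $\|\dv(Q'-Q)\|_\infty\le\eta$ and $|\int_B(Q'-Q):Q|\le\eta/2$. It remains to note that $|Q'-Q|^2=g^2-2(Q'-Q):Q$.
\end{proof}

\begin{prop}\label{prop:flex}
For every $\eta>0$ there are smooth fields $Q^\flat,Q^\sharp\in\cA$ such that:
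\begin{enumerate}
\item $Q^\flat$ takes values in $\cK$, $\dv Q^\flat=\dv Q_*$, and $\int_B(1-|Q^\flat|^2)\,dx\le\eta$;
\item $|Q^\sharp|=1$ in $B$ and $\cD(Q^\sharp)\le\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Lemma \ref{lem:X}. For (2), take $Q\in\mathcal X$ with $\int_B(1-|Q|^2)\le\eta<1$. By Lemma \ref{lem:alg}, $\cD(Q)\le4\eta$ and $|Q|<1$ in $B$. We make two changes, both arbitrarily small in $H^1$.

First we remove the zeros of $Q$, which form a compact subset of $B$. Let $\zeta_0\in C_c^\infty(B)$ equal $1$ near this set. The image $Q(B)$ is a null set in the five-dimensional space $\QQ$, so there are arbitrarily small $P_0\notin Q(B)$. Replace $Q$ with $Q-\zeta_0P_0$. For small $P_0$ we then have $0<|Q|<1$ in $B$, and still $Q=r^2H$ near $\partial B$.

Next, for small $\sigma>0$, let $0\le\zeta(r)\le1$ be a smooth cut-off with $\zeta=1$ for $r\le1-2\sigma$, $\zeta=0$ for $r\ge1-\sigma$, and $|\zeta'|\le2/\sigma$. Define
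\[
\widehat Q=Q\ \text{ for }r\le1-2\sigma,\qquad\widehat Q=\sqrt{1-\zeta^2(1-r^4)}\,H\ \text{ for }r\ge1-2\sigma .
\]
In the outer shell $1-r^4\le8\sigma$, so $\nabla\widehat Q$ is bounded there independently of $\sigma$. Hence $\widehat Q\to Q$ in $H^1$ as $\sigma\to0$.

The field $\widehat Q\in\cA$ is smooth and nowhere zero, and $1-|\widehat Q|^2=g^2$ with $g=\zeta\sqrt{1-|Q|^2}\in C_c^\infty(B)$. We may arrange that $\cD(\widehat Q)\le5\eta$ and $\|g\|_2^2\le2\eta$. Lemma \ref{lem:unit} gives a unit field $Q^\sharp\in\cA$ with $\cD(Q^\sharp)\le C\eta$. Since $\eta$ is arbitrary, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from \eqref{lower} and Proposition \ref{prop:rigid}.

For the upper bound, let $C_\eta$ bound the Dirichlet integrals of the two fields in Proposition \ref{prop:flex}. By \eqref{split} and Lemma \ref{lem:alg},
\begin{align*}
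\cE(Q^\sharp)&\le\tfrac{20\pi}{3}L_2+C(\lambda+L_2)\eta+C_\eta L_1,\\
\cE(Q^\flat)&\le\tfrac{20\pi}{3}L_2+C(\lambda+\mu)\eta+C_\eta L_1 .
\end{align*}
The first bound does not involve $\mu$. Together with \eqref{lower}, it proves (2).

Now assume \eqref{regime} and let $Q$ be a minimizer. The better of the two bounds and \eqref{lower} give
\[
\cD(Q)\le C\Lambda\big((1+\Lambda)\eta+C_\eta\delta\big).
\]
Choosing first $\eta$ and then $\delta$ small, depending only on $\Lambda$, we obtain $\cD(Q)\le\gamma_0/4$.

Fix an axis, and let $\overline Q$ be the average of $G^TQ(Gx)G$ over the rotations $G$ about it. This is the $L^2$-orthogonal projection of $Q$ onto the fields symmetric about that axis. Moreover $\overline Q\in\cA$, and $\|\dv(\overline Q-Q_*)\|_2\le\|\dv(Q-Q_*)\|_2$ by convexity. By Proposition \ref{prop:rigid},
\[
\sqrt{\gamma_0}\le\cD(\overline Q)^{1/2}\le\cD(Q)^{1/2}+\|Q-\overline Q\|_2 .
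\]
Hence $\|Q-\overline Q\|_2\ge\sqrt{\gamma_0}/2$. Finally, the symmetry group of $Q$ is a closed subgroup of $O(3)$ that contains no circle of rotations, so it is finite.
\end{proof}

\begin{rmk}
The value $\frac{20\pi}{3}L_2$ is not attained in the Oseen-Frank approximation, even asymptotically. An $\cN$-valued field in $\cA$ lifts to $n\in H^1(B,\mathbb S^2)$ with trace $\hx$ \cite{bz}. Then $\int_B\dv n=4\pi$, so $\int_B(\dv n)^2\ge12\pi$ and $\cE\ge9\pi L_2$. Thus the limits $L_1\to0$ and $\lambda\to\infty$ do not commute.
\end{rmk}

\section{Limit behavior of the leading eigenvector}\label{sec:BV}

By Lemma \ref{lem:limit}, an $\cN$-valued limit of minimizers solves $\dv(n\otimes n)=\frac{10}{3}x$. We show that regular solutions obey a further conservation law, in the spirit of the entropies of \cite{dkmo}, and that this law is incompatible with radial anchoring.

\begin{prop}\label{prop:BV}
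Let $M=M_*+P$ in $B$, where $P$ vanishes outside $B$ and satisfies \eqref{P}. Assume that $M$ takes values in $\mathcal P:=\{n\otimes n:n\in\mathbb S^2\}$. If $\Sigma\subset B$ is relatively closed and $\cH^2(\Sigma)=0$, then $M\notin BV_{loc}(B\setminus\Sigma)$.
\end{prop}

\begin{proof}
Let $V=\frac53|x|^2$ and $F=\nabla V$, so that $\dv M=F$ in $B$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi(s)=0$ for $s\ge\frac1{16}$. For $|x|>\frac14$ and $n\in\mathbb S^2$, put
\[
\Phi(x,n)=e^{-V}\chi\big(|e^Vx\times n|^2\big)\operatorname{sign}(x\cdot n),\qquad Y(x,n\otimes n)=\Phi(x,n)\,n .
\]
The factor involving $\chi$ vanishes near $\{x\cdot n=0\}$. Hence $\Phi$ is smooth and odd in $n$, and $Y$ is well defined and smooth.

Let $\nabla_n$ be the gradient on $\mathbb S^2$. Since $x\times F=0$, the operator $n\cdot\nabla_x+F\cdot\nabla_n$ annihilates $e^Vx\times n$. It follows that
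\begin{equation}\label{ent1}
\dv_xY=n\cdot\nabla_x\Phi=-Z\cdot F,\qquad\text{where }Z:=\Phi n+\nabla_n\Phi .
\end{equation}
Let $T_k=n\otimes v_k+v_k\otimes n$, with $v_k\perp n$, be three tangent vectors to $\mathcal P$. Then $\sum_kT_ke_k=(\sum_kv_k\cdot e_k)n+\sum_kn_kv_k$, and therefore
\begin{equation}\label{ent2}
\sum_kD_MY_k[T_k]=\Phi\sum_kv_k\cdot e_k+\nabla_n\Phi\cdot\sum_kn_kv_k=Z\cdot\sum_kT_ke_k .
\end{equation}

Suppose that $M\in BV_{loc}(B\setminus\Sigma)$. We claim that $X(x):=Y(x,M(x))$ is divergence-free in the shell $\{\frac14<r<1\}$. We use the chain rule for $BV$ maps \cite[Theorem 3.96]{afp}. Under composition with a $C^1$ Lipschitz function, the diffuse part of the derivative obeys the classical chain rule, while the jump part is given by the difference of the values at the two traces.

Applying this rule to a smooth map that agrees near $\mathcal P$ with the nearest point projection shows that the diffuse part of $DM$ is tangent to $\mathcal P$. The measure $\dv M=F\,dx$ has no singular part. By \eqref{ent1} and \eqref{ent2}, the diffuse part of $\dv X$ thus vanishes off $\Sigma$.

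On the jump set, let $\nu$ be the normal and let $n^\pm\otimes n^\pm$ be the two distinct traces. The vanishing of the jump part of $\dv M$ gives $(n^+\cdot\nu)n^+=(n^-\cdot\nu)n^-$. Hence $n^\pm\cdot\nu=0$, and the jump part of $\dv X$ vanishes as well.

Finally, $X$ is bounded, and every compact subset of $\Sigma$ admits cut-off functions that equal $1$ near it and have arbitrarily small $W^{1,1}$ norm. So $\Sigma$ is removable, and the claim is proved.

The flux $\int_{\partial B_r}X\cdot\hx\,d\cH^2$ is therefore the same for almost every $r\in(\frac14,1)$. Since $|X|\le1$, it is at most $4\pi/16$. On the other hand, testing $\dv P=0$ with fields $\phi(r)x$ and using $\tr P=0$ shows that $\hx\cdot P\hx$ has mean zero on almost every sphere $\partial B_r$. So the mean of $(n\cdot\hx)^2$ over $\partial B_r$ is $(1+2r^2)/3$, which tends to $1$ as $r\to1$. By the definition of $Y$, the flux then tends to $4\pi e^{-5/3}$. This is a contradiction, because $e^{5/3}<16$.
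\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
By Theorem \ref{thm:main} and \eqref{lower}, $\cD(Q_j)\to0$. Lemma \ref{lem:limit} and Proposition \ref{prop:BV} give the first assertion. If $(Q_j)$ were bounded in $W^{1,1}_{loc}(B\setminus\Sigma)$, a subsequence would converge almost everywhere and weakly in $L^2$ to a field in $BV_{loc}(B\setminus\Sigma,\cN)$, contrary to the first assertion.
\end{proof}

\section{The radial hedgehog in the Oseen-Frank model}\label{sec:OF}

Let $\kappa=k_3/k_1$. For a unit vector field $t$ and a smooth weight $m\ge0$, set
\[
\cG(m,t):=\int_B\Big(\frac{(\dv(mt))^2}{m}+\kappa\,m\,|(t\cdot\nabla)t|^2\Big)dx,
\]
where the integrand is zero on $\{m=0\}$. This functional is $1$-homogeneous in $m$, and it is subadditive in $m$ by the Cauchy-Schwarz inequality. The splay and bend terms of $\cE_{OF}(n)$ add up to $k_1\cG(1,n)$, and $\cE_{OF}(\hx)=16\pi k_1$. To prove Theorem \ref{thm:OF}, it is therefore enough to find one competitor $n$ of the stated type with
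\begin{equation}\label{goal}
\cG(1,n)<16\pi .
\end{equation}

The idea is that a thin tube of field lines of length $\ell$ can absorb a unit of flux at a splay cost of $4/\ell$. In the hedgehog, $\ell=1$. A tube that narrowly misses the origin can be longer while hardly bending, but it has to cross the radial lines. The first lemma allows such crossings, by placing different families of lines in alternating thin layers.

We keep the notation of Section \ref{sec:rigid}. A vector field is called \emph{meridional} if it is axially symmetric and orthogonal to $e_\varphi$. Brackets $\langle\cdot\rangle$ denote the mean over $\tau\in\R/2\pi\mathbb Z$.

\begin{lemma}\label{lem:layers}
Let $t(y,\tau)$ be a meridional unit field and $m(y,\tau)>0$ a weight, both smooth on $D\times\R/2\pi\mathbb Z$, with $\langle m\rangle=1$. Assume that $t=\hx$ and $\partial_rm=0$ for $y$ outside a compact subset of $D$. Then there are unit fields $n_N$, smooth in $\overline B\setminus\{0\}$ and equal to $\hx$ near the axis and near $\partial B$, such that $\cG(1,n_N)\to\langle\cG(m,t)\rangle$.
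\end{lemma}

\begin{proof}
Let $\sigma(y,\tau)=\int_0^\tau m(y,\tau')\,d\tau'$. For each $y$, this is a diffeomorphism of $\R/2\pi\mathbb Z$. For an integer $N\ge1$, define $\tau_N(x)$ by $\sigma(y,\tau_N)=N\varphi$. Then
\[
m\nabla\tau_N=\frac N\rho e_\varphi-\nabla_x\sigma .
\]
Evaluating at $\tau=\tau_N(x)$, put
\[
\tilde n=t+\frac\rho N(t\cdot\nabla_x\sigma)\,e_\varphi,\qquad n_N=\frac{\tilde n}{|\tilde n|}.
\]
Outside the given compact set, $n_N=\hx$. Since $t$ and $\nabla_x\sigma$ are orthogonal to $e_\varphi$, we have $\tilde n\cdot\nabla\tau_N=0$ and
\[
\dv\tilde n=\dv_xt+\frac{\partial_\tau(t\cdot\nabla_x\sigma)-\partial_\tau t\cdot\nabla_x\sigma}{m}=\frac{\dv_x(mt)}{m}.
\]
Derivatives along $\tilde n$ do not act on $\tau_N$. Hence, uniformly on the compact set,
\[
\dv n_N=\frac{\dv_x(mt)}{m}+O(N^{-2}),\qquad(n_N\cdot\nabla)n_N=(t\cdot\nabla_x)t+O(N^{-1}),
\]
and both formulas are exact outside it. Finally, for any continuous $\phi$, the mean of $\phi(y,\tau_N)$ over $\varphi$ equals $\langle m\phi\rangle$. This gives the result.
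\end{proof}

For $\alpha\in C_c^\infty(D)$, let $t_\alpha$ be the meridional unit field obtained by rotating $\hx$ through the angle $\alpha(y)$ in the $(\rho,z)$-plane.

\begin{lemma}\label{lem:tube}
For every $\kappa>0$ there are $\alpha\in C_c^\infty(D)$ and an axially symmetric $f\in C^\infty(\overline B)$, with $f\ge0$, $f=0$ near the axis and $\partial_rf=0$ near $\partial B$, such that
\[
\cG(f,t_\alpha)<4\int_{\partial B}f\,d\cH^2 .
\]
\end{lemma}

\begin{proof}
Fix a smooth positive function $\phi$ on $\R$ with $\phi(z)=z$ for $z\ge\frac12$. For small $d>0$, follow the graph $\rho=d\,\phi(z)$ downwards from its upper intersection with the unit circle, for arclength $s\in[0,\frac32]$. This embedded arc lies in $D$ for $s>0$, is radial where $r\ge\frac23$, and has curvature $O(d)$. Choose $d$ so that $\kappa$ times its squared curvature is less than $\frac12$.

The angle from $\hx$ to the reversed tangent is a smooth function on the arc, which we take to be zero on the radial part. Extend it to $\alpha\in C_c^\infty(D)$ with $\alpha=0$ for $r\ge\frac34$, and write $t=t_\alpha$. The arc is then an integral curve of $-t$.

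Let $U\subset\partial B$ be a narrow band around the circle generated by the initial point of the arc, and let $X(p,s)$ be the flow of $-t$ from $p\in U$. If $U$ is narrow enough, then for $0<s\le\frac32$ these trajectories stay inside $B$ and away from the axis, and $\kappa|(t\cdot\nabla)t|^2\le\frac12$ along them. They enter $B$ transversally, so $X$ is a diffeomorphism of $U\times[0,\frac32]$ onto its image. Its Jacobian $J$ satisfies
\[
\partial_sJ=-J\dv t,\qquad J=(1-s)^2\ \text{ for }s\le\tfrac14 .
\]

By approximating $1-\frac23s$ in $H^1$, choose a smooth $h:[0,\frac32]\to[0,1]$ with $h=1-s$ near $0$, $h=0$ near $\frac32$, and $\int(h')^2\,ds\le\frac34$. Let $f_0\in C_c^\infty(U)$ be nonnegative, nonzero and axially symmetric. Define
\[
f(X(p,s))=\frac{f_0(p)h(s)^2}{J(p,s)},
\]
and $f=0$ elsewhere. Near $\partial B$ we have $f(x)=f_0(\hx)$. Moreover $\dv(ft)=-J^{-1}\partial_s(Jf)=-2f_0hh'/J$. Therefore
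\[
\cG(f,t)\le\int_Uf_0\int_0^{3/2}\Big(4(h')^2+\frac{h^2}{2}\Big)ds\,d\cH^2\le\frac{15}{4}\int_{\partial B}f\,d\cH^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OF}]
Take $\alpha$ and $f$ from Lemma \ref{lem:tube}. For small $\eta>0$,
\begin{align*}
\cG(1-\eta f,\hx)&=\int_B\Big(\frac4{r^2}-\frac{4\eta}{r^2}\partial_r(rf)+\frac{\eta^2(\partial_rf)^2}{1-\eta f}\Big)dx\\
&=16\pi-4\eta\int_{\partial B}f\,d\cH^2+O(\eta^2).
\end{align*}
We can thus fix $\eta>0$ such that $\eta f<1$ and
\[
G_0:=\cG(1-\eta f,\hx)+\cG(\eta f,t_\alpha)<16\pi .
\]

Choose smooth periodic functions $\chi_0,\chi_1\ge0$ of mean one with disjoint supports. Choose also a smooth periodic $\omega$ that equals $0$ on $\supp\chi_0$ and $1$ on $\supp\chi_1$. For $0<\varepsilon<1$, the pair
\[
t=t_{\omega(\tau)\alpha},\qquad m=\varepsilon+(1-\varepsilon)\big((1-\eta f)\chi_0(\tau)+\eta f\chi_1(\tau)\big)
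\]
satisfies the hypotheses of Lemma \ref{lem:layers}. By subadditivity and homogeneity,
\[
\langle\cG(m,t)\rangle\le\varepsilon\langle\cG(1,t)\rangle+(1-\varepsilon)G_0 .
\]
Since $\langle\cG(1,t)\rangle$ is finite and independent of $\varepsilon$, the right-hand side is less than $16\pi$ for small $\varepsilon$.

Lemma \ref{lem:layers} now gives a field $n=n_N$ satisfying \eqref{goal}. It depends only on $\kappa$, and $\int_B(n\cdot\curl n)^2\,dx$ is finite. Hence $\cE_{OF}(n)<\cE_{OF}(\hx)$ for all sufficiently small $k_2$.
\end{proof}

\end{document}
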